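\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
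\newtheorem{example}{Example}

\begin{document}

\title[Quot schemes and quasi-invariants]{Quot schemes on smooth curves, tautological bundles and quasi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Quot scheme of finite length quotients of a vector bundle on a curve, we compute all higher direct images under the support map of arbitrary products of Schur functors of tautological bundles and of their duals. They are locally free, and are cut out by quasi-invariance conditions of Calogero--Moser type. We extend the product formula of Marian and Negu\c{t} for Ext groups to arbitrary Schur functors in the first argument, and find its exact range of validity. We also determine exactly which blocks of their semi-orthogonal decomposition have morphisms between them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

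\subsection{Tautological bundles on Quot schemes}

Bott's theorem computes the cohomology of every Schur functor of the universal quotient on a Grassmannian, however negative the weight. For Quot schemes of points on a curve, the available formulas stop just before dual tautological bundles begin to have higher cohomology along the fibers of the support map. We determine this cohomology for all weights, and use it to obtain the optimal forms of two theorems of Marian and Negu\c{t} \cite{mn}.

\medskip

Let $C$ be a smooth connected complex projective curve, and $V$ a vector bundle on $C$ of rank $r\geq 2$. We write $\quot_d$ for the smooth projective variety of length $d$ quotients $V\twoheadrightarrow F$, and
$$
s:\quot_d\to C^{(d)}
$$
for the support map. (If $r=1$, this map is an isomorphism.) Every vector bundle $W$ on $C$ gives a tautological bundle $W^{[d]}$ on $\quot_d$, with fiber $H^0(C,W\otimes F)$. We write $S^\mu$ for the Schur functor of a partition $\mu$, so that $\wedge^\ell=S^{(1^\ell)}$. Schur functors of cohomology groups are taken in the graded sense.

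Let $M_1,\dots,M_k,M$ be line bundles, and $0\leq \ell_1,\dots,\ell_k,\ell\leq d$. By \cite[Theorem 3]{mn}, if $k<r$ then
\begin{multline}\label{eqn:mn}
\Ext^\bullet\Big(\bigotimes_{i=1}^k\wedge^{\ell_i}M_i^{[d]},\wedge^\ell M^{[d]}\Big)\cong\\
\bigotimes_{i=1}^kS^{\ell_i}H^\bullet(M\otimes M_i^\vee)\otimes\wedge^{\ell-\sum\ell_i}H^\bullet(V\otimes M)\otimes S^{d-\ell}H^\bullet(\CO_C),
\end{multline}
where negative exterior powers are zero. Theorem \ref{thm:main} below has no restriction on the number of factors, on the Schur functors, or on the ranks. Theorem \ref{thm:range} applies it to \eqref{eqn:mn}, and Theorem \ref{thm:order} concerns the derived category.

\subsection{Direct images}\label{sub:intro direct}

A \emph{tensor bundle} $\CG$ on $\quot_d$ is a finite tensor product of bundles $S^\mu W^{[d]}$ and $(S^\mu W^{[d]})^\vee$, for various partitions $\mu$ and vector bundles $W$. The same tensor operations produce two simpler objects.

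\begin{itemize}
\item Replacing each $W^{[d]}$ by $(\BC^d)^{\oplus\rk W}$ gives a representation $\Lambda$ of $GL_d$.
\item Replacing each $W^{[d]}$ by $\bigoplus_{a=1}^d\mathrm{pr}_a^*(W\otimes\CO(1))$ gives an $S_d$-equivariant bundle on $\BP(V)^d$, where $\BP(V)=\quot_1$. We let $\CK^q$ be its $q$-th direct image on $C^d$. This vector bundle is given explicitly by the K\"unneth formula.
\end{itemize}

On a dense open subset of $C$, choose an \'etale coordinate $x$ and trivialize $V$ and all the $W$. The fiber of $\CK^q$ becomes the finite-dimensional space
\begin{equation}\label{eqn:fiber}
K^q=\big(\Lambda\otimes H^q(U,\CO)\big)^T,
\end{equation}
where $T\subset GL_d$ is the diagonal torus and $U=(\BC^r\setminus0)^d$ is the space of $d\times r$ matrices with no zero row. The group $GL_d$ does not preserve $U$, but its Lie algebra acts on $U$ by vector fields. The matrix units therefore define operators
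$$
\Omega_{ab}=E_{ab}E_{ba}=E_{ba}E_{ab}\in\mathrm{End}(K^q),\qquad a\neq b.
$$
By Lemma \ref{lem:casimir}, these are diagonalizable, with eigenvalues $m(m+1)$ for $m\in\BZ_{\geq0}$. Given $a$ and $b$, the \emph{$m$-component} of a vector is its projection to the $m(m+1)$-eigenspace of $\Omega_{ab}$.

\begin{definition}\label{def:quasi}
Let $f$ be a rational section of $\CK^q$. At the generic point of the diagonal $\Delta_{ab}\subset C^d$, expand $f$ in powers of $y=x_a-x_b$, keeping $x_a+x_b$ and the other coordinates fixed. We call $f$ quasi-invariant along $\Delta_{ab}$ if, for every $m$, its $m$-component involves only the powers
$$
y^m,\ y^{m+2},\ y^{m+4},\dots\qquad\text{and}\qquad y^{-m-1},\ y^{-m+1},\ y^{-m+3},\dots
$$
\end{definition}

\begin{theorem}\label{thm:main}
Let $\CG$ be any tensor bundle on $\quot_d$.

\smallskip\noindent
(a) The sheaves $R^qs_*\CG$ are locally free of rank $\dim K^q$, and commute with base change. The sheaf $R^qs_*\CG$ is non-zero if and only if $q=j(r-1)$ and some weight of $\Lambda$ has $j$ coordinates $\leq-r$ and $d-j$ coordinates $\geq0$.

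\smallskip\noindent
(b) $R^qs_*\CG$ is the sheaf of $S_d$-invariant rational sections of $\CK^q$ which are regular away from the diagonals and quasi-invariant along them.
\end{theorem}

In particular, the sheaf described in (b) does not depend on the coordinate or on the trivializations. Part (a) also computes the cohomology of $\CG$ on each fiber of $s$, including the singular ones.

Theorem \ref{thm:main} describes the sheaves in all rows of the Leray spectral sequence
\begin{equation}\label{eqn:leray}
E_2^{p,q}=H^p(C^{(d)},R^qs_*\CG)\ \Longrightarrow\ H^{p+q}(\quot_d,\CG).
\end{equation}
The non-zero rows are at least $r-1$ apart, so \eqref{eqn:leray} degenerates when $r>d$. One might hope that it always degenerates, but Example \ref{ex:differential} shows that this is false. We do not compute the differentials in general.

\begin{remark}
Formula \eqref{eqn:mn} grew out of the Euler characteristic calculations of Oprea and Sinha \cite{os}, and was conjectured in this form by Krug \cite{krug}. Krug computed $Rs_*$ for one tautological bundle, for the Hom bundle between two of them, and for certain products of duals. In these results, as in \eqref{eqn:mn}, no weight has a coordinate $\leq-r$. For $C=\BP^1$, see \cite{mos} and the work of Gautam, Lin and Sinha \cite{gls}, who treat Schur functors and their duals under bounds on the partitions.

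For $q=0$, Theorem \ref{thm:main} reduces to Kostant's freeness theorem \cite{kostant} and to the restriction theorem of Khoroshkin, Nazarov and Vinberg \cite[Theorem 2]{knv}. Its new content lies in the degrees $q>0$, where the $\mathfrak{gl}_d$-modules $H^q(U,\CO)$ are in general not locally finite. Conditions like those of Definition \ref{def:quasi} come from the theory of Calogero--Moser operators \cite{cv,cgv}, and the freeness of scalar quasi-invariants is proved in \cite{eg}. Our proof of local freeness uses $\mathcal D$-modules on the unstable locus, an idea found in Van den Bergh's work \cite{vdb}. It also uses variants of the mirabolic Springer maps, for which see \cite{fgt}.
\end{remark}

\subsection{The range of the product formula}\label{sub:intro range}

Let $W_1,\dots,W_k$ be vector bundles of ranks $w_1,\dots,w_k$, and let $\mu^i$ be a partition with at most $dw_i$ parts. For a line bundle $M$ and $0\leq\ell\leq d$, put
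\begin{equation}\label{eqn:family}
\CG=\Big(\bigotimes_{i=1}^kS^{\mu^i}W_i^{[d]}\Big)^\vee\otimes\wedge^\ell M^{[d]},
\end{equation}
$$
n=\sum_{i=1}^k|\mu^i|,\qquad\sigma_j=\sum_{i=1}^k\big(\mu^i_1+\dots+\mu^i_{jw_i}\big).
$$
Writing $\mu^{\mathsf t}$ for the transpose of $\mu$, the analogue of the right-hand side of \eqref{eqn:mn} is
\begin{equation}\label{eqn:product}
\bigotimes_{i=1}^kS^{(\mu^i)^{\mathsf t}}H^\bullet(M\otimes W_i^\vee)\otimes\wedge^{\ell-n}H^\bullet(V\otimes M)\otimes S^{d-\ell}H^\bullet(\CO_C).
\end{equation}

\begin{theorem}\label{thm:range}
Let $\CG$ be as in \eqref{eqn:family}.

\smallskip\noindent
(a) The bottom row $H^\bullet(C^{(d)},s_*\CG)$ of \eqref{eqn:leray} is always given by \eqref{eqn:product}. For $0\leq j\leq d$, we have $R^{j(r-1)}s_*\CG\neq0$ if and only if
\begin{equation}\label{eqn:ineq}
\sigma_j\geq\max(rj,\,n-\ell)+\max(0,\,\ell+j-d).
\end{equation}

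\smallskip\noindent
(b) If no $j\in\{1,\dots,d\}$ satisfies \eqref{eqn:ineq}, then $H^\bullet(\quot_d,\CG)$ is isomorphic to \eqref{eqn:product}.

\smallskip\noindent
(c) Suppose some $j\in\{1,\dots,d\}$ satisfies \eqref{eqn:ineq}, and let $o\in C$. After replacing $W_i$ by $W_i(-\beta o)$ and $M$ by $M(\beta o)$ with $\beta\gg0$, the graded spaces $H^\bullet(\quot_d,\CG)$ and \eqref{eqn:product} are not isomorphic.
\end{theorem}

In the setting of \eqref{eqn:mn} we have $\sigma_j=\sum_i\min(\ell_i,j)$. For each fixed $C$ and $V$, the theorem decides whether \eqref{eqn:mn} holds for all line bundles. Here are two cases, with $k\geq1$ and all $\ell_i\geq1$.
\begin{itemize}
\item If $\sum\ell_i\leq\ell$, it does so exactly when $k<r$, or when $k=r$ and $\ell=d$.
\item If $\ell=0$, it does so exactly when $\sum\ell_i<r\max\ell_i$. This allows arbitrarily large $k$.
\end{itemize}
For $k=r$, Proposition \ref{prop:boundary} gives all the direct images in closed form. Already in this case, the Ext groups detect the syzygies of the canonical curve (Example \ref{ex:syzygy}).

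\subsection{Semi-orthogonality}

By \cite[Theorem 2]{mn}, the category $D^b(\quot_d)$ has a semi-orthogonal decomposition with blocks
$$
\sA_\bk\simeq D^b\big(C^{(d_0)}\times\dots\times C^{(d_{r-1})}\big),\qquad\bk=(0\leq k_1\leq\dots\leq k_d<r),
$$
where $d_i$ is the multiplicity of $i$ in $\bk$. We recall the blocks in Section \ref{sec:blocks}. It is shown in \cite{mn} that $\Hom(\sA_\bk,\sA_{\bk'})=0$ if $\bk>\bk'$ lexicographically. The earlier decomposition of Toda \cite{toda} is also ordered lexicographically.

For $\nu,\nu'\in\BZ^d$, write $\nu\preceq\nu'$ if $\nu_1+\dots+\nu_j\leq\nu'_1+\dots+\nu'_j$ for all $1\leq j\leq d$.

\begin{theorem}\label{thm:order}
We have $\Hom(\sA_\bk,\sA_{\bk'})\neq0$ if and only if $\bk\preceq\bk'$.
\end{theorem}

The orderings of the blocks which give a semi-orthogonal decomposition therefore correspond exactly to the linear extensions of $\preceq$. For instance, the blocks $(0,3)$ and $(1,1)$ are orthogonal in both directions.

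\section{Fundamentals}

\subsection{Charts}\label{sub:charts}

We use the standard matrix model of the Quot scheme, as in \cite[Appendix]{mn}. Let $G=GL_d$, with standard weights $e_1,\dots,e_d$, and let $\Mat$ be the space of $d\times r$ matrices. The group $G$ acts on
$$
X=\mathfrak{gl}_d\times\Mat\qquad\text{by}\qquad g(A,u)=(gAg^{-1},gu).
$$
Let $X^\circ\subset X$ be the open set where the columns of $u$ generate $\BC^d$ as a $\BC[A]$-module. The action on $X^\circ$ is free, and $X^\circ/G$ is the Quot scheme of $\CO_{\BA^1}^{\oplus r}$. Its support map is projective. It is induced by the characteristic polynomial
$$
\chi:X\to\BA^{(d)}:=(\BA^1)^{(d)},
$$
and is flat because $\chi$ is. A finite-dimensional representation $\Lambda$ of $G$ defines a vector bundle on $X^\circ/G$. The $q$-th direct image of this bundle is the finitely generated $\BC[\BA^{(d)}]$-module
$$
\sH^q=\big(\Lambda\otimes H^q(X^\circ,\CO)\big)^G.
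$$
Statements about $\sH^q$ and $K^q$ will apply to all such $\Lambda$.

Given $D\in C^{(d)}$, choose an open set $C'\subset C$ containing $D$ on which our bundles are trivial, with an \'etale map $x:C'\to\BA^1$ that is injective on the support of $D$. The divisors on $C'$ which $x$ embeds in $\BA^1$ form an open neighborhood of $D$, \'etale over $\BA^{(d)}$. A family of quotients is annihilated by the ideal of its support divisor, by the Cayley--Hamilton theorem. Hence over this neighborhood, $\quot_d$ is the base change of $X^\circ/G$, and a tensor bundle $\CG$ is the base change of the bundle defined by $\Lambda$. In particular, $R^qs_*\CG$ is the pull-back of $\sH^q$ there.

\subsection{Distinct points}

Let $\rho:C^d\to C^{(d)}$ be the quotient map, and $C^d_\circ$ the complement of the diagonals. Over $C^d_\circ$, the base change of $\quot_d$ is $\BP(V)^d$, and $W^{[d]}$ becomes $\bigoplus_a\mathrm{pr}_a^*(W\otimes\CO(1))$. Flat base change gives an $S_d$-equivariant isomorphism
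\begin{equation}\label{eqn:generic}
\rho^*R^qs_*\CG\big|_{C^d_\circ}\cong\CK^q\big|_{C^d_\circ}.
\end{equation}
In the matrix model, this is restriction to the pairs $(A,u)$ with $A=\mathrm{diag}(x_1,\dots,x_d)$ and distinct $x_a$. Such a pair lies in $X^\circ$ exactly when $u\in U$. Since $U/T=(\BP^{r-1})^d$, we recover \eqref{eqn:fiber}.

The structure sheaf of $\BC^r\setminus0$ has two non-zero cohomology groups,
$$
H^0=\BC[u_1,\dots,u_r],\qquad H^{r-1}=(u_1\cdots u_r)^{-1}\BC[u_1^{-1},\dots,u_r^{-1}].
$$
For $J\subset\{1,\dots,d\}$, let $H_J$ be the tensor product of $H^{r-1}$ for the rows $a\in J$ and of $H^0$ for the rows $a\notin J$. Put $K_J=(\Lambda\otimes H_J)^T$. Then
$$
K^q=\bigoplus_{|J|(r-1)=q}K_J,\qquad\text{and globally}\qquad\CK^q=\bigoplus_{|J|(r-1)=q}\CK_J.
$$
The coordinate $u_{ah}$ has weight $-e_a$. So the $a$-th coordinate of a weight of $H_J$ is $\leq0$ if $a\notin J$, and $\geq r$ if $a\in J$. A weight $\nu$ of $\Lambda$ contributes to $K_J$ exactly when
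\begin{equation}\label{eqn:contribute}
\nu_a\leq-r\ \text{ for }a\in J,\qquad\nu_a\geq0\ \text{ for }a\notin J.
\end{equation}

\subsection{The Casimir operators}

The matrix unit $E_{ab}$ acts on $H_J$ by the operator $-\sum_hu_{bh}\,\partial/\partial u_{ah}$. In particular, $\Omega_{ab}$ preserves each $K_J$.

\begin{lemma}\label{lem:casimir}
(a) The operator $\Omega_{ab}$ is diagonalizable on $K_J$, with eigenvalues $m(m+1)$ for $m\in\BZ_{\geq0}$. If $E_{ab}^NK_J=0$, then only $m<N$ occur.

\smallskip\noindent
(b) The transposition $(a\,b)$ acts on the $m$-component of $K_J$ by $(-1)^m$ if $a,b\notin J$, and by $(-1)^{m+1}$ if $a,b\in J$.
\end{lemma}

\begin{proof}
Derivatives act locally nilpotently on $H^0$, and coordinates act locally nilpotently on $H^{r-1}$. Hence $E_{ab}$ is locally nilpotent on $\Lambda\otimes H_J$ if $a\notin J$ or $b\in J$. This can always be arranged by exchanging $a$ and $b$.

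Put $h=E_{aa}-E_{bb}$. The Casimir element $E_{ba}E_{ab}+\frac h2(\frac h2+1)$ commutes with $E_{ab}$ and $E_{ba}$, and equals $\Omega_{ab}$ on vectors of weight zero. By induction on $N$, we get
$$
E_{ba}^NE_{ab}^N=\prod_{m=0}^{N-1}\big(\Omega_{ab}-m(m+1)\big)\qquad\text{on }K_J.
$$
The polynomial on the right has distinct roots, which proves (a).

If $a,b\notin J$, then $\Lambda\otimes H_J$ is a rational representation of the subgroup $GL_2$ attached to $a,b$. The transposition acts as the permutation matrix. On vectors of weight zero it therefore acts as the Weyl element of $SL_2$, that is, by $(-1)^m$.

If $a,b\in J$, the two corresponding factors of $H_J$ form the same module over differential operators as the local cohomology group $H^{2r}_{\{0\}}(\BC^{2r},\CO)$. The latter is a rational representation of $GL_2$, in which the permutation matrix exchanges the two rows of variables with the Koszul sign $(-1)^{r^2}$. On $H_J$, the transposition exchanges them with the Koszul sign $(-1)^{(r-1)^2}$. It is thus minus the permutation matrix, and acts by $(-1)^{m+1}$.
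\end{proof}

Since $(a\,b)$ sends $y$ to $-y$, the lemma has the following consequence.

\begin{corollary}\label{cor:conditions}
Let $f=(f_J)$ be an $S_d$-invariant rational section of $\CK^q$. Quasi-invariance along $\Delta_{ab}$ imposes the following conditions on the $m$-component of $f_J$.
\begin{enumerate}
\item If $a,b\notin J$, only exponents $\equiv m\pmod 2$ occur, and the condition is vanishing to order at least $m$.
\item If $a,b\in J$, the condition is a pole of order at most $m+1$.
\item For any $J$, the condition for $m=0$ is at most a simple pole. For $m=1$, it is at most a double pole with no $y^{-1}$ term.
\end{enumerate}
\end{corollary}

\section{Direct images and quasi-invariants}

\subsection{Local freeness}

The following result reduces Theorem \ref{thm:main} to a calculation in codimension one. Its proof is topological, and is given in the Appendix.

\begin{proposition}\label{prop:depth}
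For every $q$ and every maximal ideal $\mathfrak m\subset\BC[\BA^{(d)}]$, the local cohomology $H^p_{\mathfrak m}\big(H^q(X^\circ,\CO)\big)$ vanishes for $p\neq d$.
\end{proposition}

\begin{corollary}\label{cor:free}
The module $\sH^q$ is locally free of rank $\dim K^q$.
\end{corollary}

\begin{proof}
As $G$ is reductive, $\sH^q$ is a direct summand of the $\BC[\BA^{(d)}]$-module $\Lambda\otimes H^q(X^\circ,\CO)$. It is finitely generated, and by Proposition \ref{prop:depth} it has depth $d$ at every closed point of its support. By the Auslander--Buchsbaum formula it is locally free. Its rank is given by \eqref{eqn:generic}.
\end{proof}

\subsection{Two points}

Let $d=2$ and $y=x_1-x_2$. The operator $\Omega=\Omega_{12}$ commutes with the transposition, so $K^q$ has a basis of joint eigenvectors $\kappa$. If $\Omega\kappa=m(m+1)\kappa$, then exactly one of $y^m\kappa$ and $y^{-m-1}\kappa$ is $S_2$-invariant. We denote that one by $\widehat\kappa$.

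\begin{proposition}\label{prop:two}
Under \eqref{eqn:generic}, the elements $\widehat\kappa$ form a basis of $\sH^q$ over $\BC[x_1+x_2,y^2]$.
\end{proposition}

\begin{proof}
Adding a scalar to $A$ preserves $X^\circ$. Hence $\sH^q=\BC[x_1+x_2]\otimes\sH$, where $\sH$ is defined in the same way using traceless matrices $A$. By Corollary \ref{cor:free}, $\sH$ is a finitely generated torsion-free $\BC[y^2]$-module. Restriction to $A=\mathrm{diag}(y/2,-y/2)$ gives
\begin{equation}\label{eqn:lattice}
\sH\subset\sH[y^{-2}]=K^q[y^{\pm1}]^{S_2}.
\end{equation}

Let $\square$ be the Laplacian of the quadratic form $y^2=-4\det A$ on the three-dimensional space $\mathfrak{sl}_2$, and let $\theta$ be the Euler operator in $A$. Both are $G$-invariant differential operators, so they act on $\sH$. The formula for the Laplacian in spherical coordinates reads
$$
y^2\,\square=\theta(\theta+1)-\mathrm{Cas}_A.
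$$
Here $\mathrm{Cas}_A$ is the Casimir element of $\mathfrak{sl}_2$, normalized as in Lemma \ref{lem:casimir} and acting through the variable $A$.

The loci where the maximal minors of $(u\,|\,Au)$ do not vanish form a $G$-invariant affine cover of $X^\circ$. We may thus represent elements of $\sH$ by \v Cech cocycles of equivariant $\Lambda$-valued functions of $(A,u)$. On such a function, the action of $\mathfrak{sl}_2$ through $A$ is minus its action through $u$ and $\Lambda$. The two actions commute, so their Casimir elements agree on the function. The second action commutes with restriction to diagonal $A$, after which its Casimir element becomes $\Omega$. Consequently, the subspace $\sH$ in \eqref{eqn:lattice} is stable under
$$
\theta=y\,\partial_y\qquad\text{and}\qquad\square=y^{-2}\big(\theta(\theta+1)-\Omega\big).
$$
It is then stable under $\Omega$ as well. So it is spanned by monomials $y^N\kappa$ with $\Omega\kappa=m(m+1)\kappa$, on which
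\begin{equation}\label{eqn:lower}
\square(y^N\kappa)=(N-m)(N+m+1)\,y^{N-2}\kappa.
\end{equation}

Since $\sH$ is finitely generated, the exponents occurring in it are bounded below. By \eqref{eqn:lower}, every non-zero monomial $y^N\kappa\in\sH$ therefore has $N\in m+2\BZ_{\geq0}$ or $N\in-m-1+2\BZ_{\geq0}$. Thus $\sH$ is contained in the $\BC[y^2]$-span of the $\widehat\kappa$.

Conversely, \eqref{eqn:lattice} shows that $y^{2h}\widehat\kappa\in\sH$ for large $h$. The integers $m$ and $-m-1$ have opposite parity, so \eqref{eqn:lower} shows that $\square^h(y^{2h}\widehat\kappa)$ is a non-zero multiple of $\widehat\kappa$. Hence $\widehat\kappa\in\sH$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Local freeness and the rank follow from Corollary \ref{cor:free} and Subsection \ref{sub:charts}. The criterion for non-vanishing is then \eqref{eqn:contribute}. Since $s$ is flat and projective and all the direct images are locally free, they commute with base change. This proves (a).

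By \eqref{eqn:generic}, the rational sections of $R^qs_*\CG$ are the $S_d$-invariant rational sections of $\CK^q$, and the two notions of regularity agree away from the diagonals. As $R^qs_*\CG$ is locally free on a smooth variety, it remains to describe regularity at the generic point of the discriminant. We may assume $d\geq2$.

The map $C^{(2)}\times C^{d-2}\to C^{(d)}$ is \'etale where the last $d-2$ points are distinct and disjoint from the first divisor. A sheaf with disconnected support splits canonically. So over this locus, $\quot_d$ pulls back to $\quot_2\times\,\BP(V)^{d-2}$, and $W^{[d]}$ pulls back to $W^{[2]}\oplus\bigoplus_{a\geq3}\mathrm{pr}_a^*(W\otimes\CO(1))$.

Decompose $\Lambda=\bigoplus_{\nu\in\BZ^{d-2}}\Lambda_\nu$ under $GL_2\times(\BC^*)^{d-2}$. In our trivializations, $\CG$ pulls back to $\bigoplus_\nu\CG_\nu\boxtimes\CO(\nu)$, where $\CG_\nu$ is defined by the $GL_2$-representation $\Lambda_\nu$. Hence $R^qs_*\CG$ pulls back to
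$$
\bigoplus_{\nu,\,q'}R^{q'}s_*\CG_\nu\otimes H^{q-q'}\big((\BP^{r-1})^{d-2},\CO(\nu)\big).
$$
In the corresponding decomposition of $K^q$, both $\Omega_{12}$ and $(1\,2)$ act on the first factors. By Proposition \ref{prop:two}, near the generic point of the discriminant this sheaf has the basis $\widehat\kappa$, where $\kappa$ runs over a joint eigenbasis of $K^q$.

An invariant rational section is a combination of the $\widehat\kappa$ whose coefficients are even in $y$. These coefficients are regular along $y=0$ exactly when the section is quasi-invariant along $\Delta_{12}$. The other diagonals are obtained by symmetry.
\end{proof}

\section{Extension groups of tautological bundles}

In this section $\CG$ is the bundle \eqref{eqn:family}. The weights of $\Lambda$ are the vectors $\epsilon-c$, where $\epsilon\in\{0,1\}^d$ has $\ell$ ones and $c$ is a weight of $\bigotimes_iS^{\mu^i}\big((\BC^d)^{\oplus w_i}\big)$.

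\subsection{The bottom row}

For $q=0$, the next lemma is an instance of Broer's theorem on small representations \cite{broer}; see also \cite{knv}.

\begin{lemma}\label{lem:regular}
Let $f=(f_J)$ be an invariant rational section of $\CK^q$. For $a,b\notin J$, the section $f_J$ is quasi-invariant along $\Delta_{ab}$ if and only if it is regular there. Moreover,
$$
(\rho_*\CK^q)^{S_d}\subset R^qs_*\CG,\qquad\text{with equality for }q=0.
$$
\end{lemma}

\begin{proof}
If $a\notin J$, every weight of $\Lambda\otimes H_J$ has $a$-th coordinate $\leq1$. Hence $E_{ab}^2K_J=0$, and only $m=0,1$ occur by Lemma \ref{lem:casimir}. If also $b\notin J$, the first assertion follows from Corollary \ref{cor:conditions}(1), since the $1$-component is odd in $y$. In the remaining cases, regular sections satisfy conditions (2) and (3) of that corollary. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proposition}\label{prop:bottom}
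The graded space $H^\bullet(C^{(d)},s_*\CG)$ is isomorphic to \eqref{eqn:product}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:regular}, we must compute $H^\bullet(C^d,\CK^0)^{S_d}$. Suppose first that every $\mu^i$ is a single box, so that $k=n$. The summands of $\CK^0$ are then indexed by a subset $I\subset\{1,\dots,d\}$ of size $\ell$ and an injection $\iota:\{1,\dots,n\}\to I$. Each is an external product, with factor $M\otimes W_i^\vee$ in position $\iota(i)$, factor $V\otimes M$ in the other positions of $I$, and factor $\CO_C$ outside $I$.

If $n>\ell$ there are no summands. Otherwise $S_d$ permutes them transitively, with stabilizer $S_{\ell-n}\times S_{d-\ell}$. Permutations of $I$ act with an extra sign, which comes from $\wedge^\ell$. The invariants are therefore
$$
\bigotimes_{i=1}^nH^\bullet(M\otimes W_i^\vee)\otimes\wedge^{\ell-n}H^\bullet(V\otimes M)\otimes S^{d-\ell}H^\bullet(\CO_C).
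$$
A permutation of equal factors $W_i$ changes $\iota$, and is undone by the corresponding permutation of $I$. It thus acts on the displayed space by the graded permutation of factors, multiplied by its sign. The general case follows by taking isotypic components, because tensoring with the sign representation transposes partitions.
\end{proof}

\subsection{The other rows}

Put $\eta_j=\max(0,\ell+j-d)$.

\begin{proposition}\label{prop:rows}
Let $J=\{1,\dots,j\}$. Some weight $\epsilon-c$ satisfies \eqref{eqn:contribute} if and only if \eqref{eqn:ineq} holds. In that case, it can be chosen so that $\epsilon$ has exactly $\eta_j$ ones in $J$.
\end{proposition}

\begin{proof}
Condition \eqref{eqn:contribute} says that
\begin{equation}\label{eqn:columns}
c_a\geq r+\epsilon_a\ \text{ for }a\in J,\qquad c_a\leq\epsilon_a\ \text{ for }a\notin J.
\end{equation}
At least $\eta_j$ of the ones of $\epsilon$ lie in $J$. Summing \eqref{eqn:columns} therefore gives
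$$
\sum_{a\in J}c_a\geq rj+\eta_j\qquad\text{and}\qquad n-\sum_{a\in J}c_a\leq\ell-\eta_j.
$$
Any $jw_i$ coordinates of a weight of $S^{\mu^i}\BC^{dw_i}$ add up to at most $\mu^i_1+\dots+\mu^i_{jw_i}$. Hence $\sum_{a\in J}c_a\leq\sigma_j$, and \eqref{eqn:ineq} follows.

Conversely, assume \eqref{eqn:ineq}. The product of the highest weight vectors has weight $(\sigma_1,\sigma_2-\sigma_1,\dots,\sigma_d-\sigma_{d-1})$. The set of weights of a representation of $GL_d$ is closed under moving a unit from a larger coordinate to a smaller one. So there is a weight $c$ with $\sum_{a\in J}c_a=\sigma_j$ whose coordinates differ by at most one within $J$, and by at most one outside $J$.

As $\sigma_j\geq rj+\eta_j$ and $\eta_j\leq j$, all coordinates in $J$ are $\geq r$, and at least $\eta_j$ of them are $\geq r+1$. As $n-\sigma_j\leq\ell-\eta_j\leq d-j$, the coordinates outside $J$ are zeros and ones, with at most $\ell-\eta_j$ ones. We can therefore place $\eta_j$ ones of $\epsilon$ in $J$, and $\ell-\eta_j$ outside $J$, so that \eqref{eqn:columns} holds.
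\end{proof}

\subsection{The exact range}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Part (a) follows from Theorem \ref{thm:main}(a) and Propositions \ref{prop:bottom} and \ref{prop:rows}. Part (b) then follows from \eqref{eqn:leray}.

For (c), take the smallest $j\geq1$ satisfying \eqref{eqn:ineq}, and put $q=j(r-1)$. Let $\CG_\beta$ be the bundle obtained from the twisted data. Its direct images vanish in degrees strictly between $0$ and $q$, so \eqref{eqn:leray} gives an exact sequence
$$
0\to H^q(s_*\CG_\beta)\to H^q(\CG_\beta)\to H^0(R^qs_*\CG_\beta)\to H^{q+1}(s_*\CG_\beta).
$$
By (a), it suffices to prove that
\begin{equation}\label{eqn:growth}
h^0(R^qs_*\CG_\beta)>h^{q+1}(s_*\CG_\beta)\qquad\text{for }\beta\gg0.
\end{equation}

Choose $(c,\epsilon)$ as in Proposition \ref{prop:rows}, and let $\Sigma=J\cup\{a:\epsilon_a=1\}$. This set has $\ell+j-\eta_j=\min(\ell+j,d)$ elements, and $c_a+\epsilon_a>0$ exactly when $a\in\Sigma$. The stabilizer of $(c,\epsilon)$ in $S_d$ is $\Gamma\times S_{d-|\Sigma|}$, where $\Gamma$ is a Young subgroup permuting $\Sigma$. The summand of $\CK^q$ indexed by $(c,\epsilon)$ is the pull-back of a non-zero $\Gamma$-equivariant vector bundle $\mathcal B$ on $C^\Sigma$, with $S_{d-|\Sigma|}$ acting trivially on $\mathcal B$.

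Twisting the data replaces $\mathcal B$ by $\mathcal B\otimes L^\beta$, where $L=\boxtimes_{a\in\Sigma}\,\CO_C((c_a+\epsilon_a)o)$. This line bundle descends to an ample line bundle on $C^\Sigma/\Gamma$. Since $\Gamma$ acts generically freely, the invariant direct image of $\mathcal B$ on $C^\Sigma/\Gamma$ has positive rank. Lemma \ref{lem:regular} now gives
$$
h^0(R^qs_*\CG_\beta)\geq\dim H^0(C^\Sigma,\mathcal B\otimes L^\beta)^\Gamma\geq\gamma\,\beta^{\min(\ell+j,\,d)}
$$
for a constant $\gamma>0$ and all large $\beta$.

The space \eqref{eqn:product} has dimension $O(\beta^\ell)$, which proves \eqref{eqn:growth} when $\ell<d$. When $\ell=d$, the space \eqref{eqn:product} is concentrated in degree zero for large $\beta$, so the right-hand side of \eqref{eqn:growth} vanishes.
\end{proof}

\subsection{The case $k=r$}

Fix line bundles $M_1,\dots,M_r,M$ and the integer $\ell$, and write
$$
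\CG_d(\ell_1,\dots,\ell_r)=\Big(\bigotimes_{i=1}^r\wedge^{\ell_i}M_i^{[d]}\Big)^\vee\otimes\wedge^\ell M^{[d]}.
$$
This is zero if some $\ell_i<0$ or if $\ell>d$. Put $N=\det V\otimes M_1\otimes\dots\otimes M_r$, and let $N^{\langle j\rangle}$ be the rank $j$ bundle on $C^{(j)}$ with fiber $H^0(N|_D)$ at $D$. Let
$$
\alpha:C^{(d-j)}\times C^{(j)}\to C^{(d)}
$$
be the addition map, and let $\mathcal I\subset C^{(d-j)}\times C^{(j)}$ be the divisor of pairs with a common point.

\begin{proposition}\label{prop:boundary}
For $0\leq j\leq d$, the sheaf $R^{j(r-1)}s_*\CG_d(\ell_1,\dots,\ell_r)$ is isomorphic to
$$
\alpha_*\Big(\big(s_*\CG_{d-j}(\ell_1-j,\dots,\ell_r-j)\boxtimes(\det N^{\langle j\rangle})^{-1}\big)\otimes\CO(\mathcal I)\Big).
$$
\end{proposition}

\begin{proof}
Let $J$ consist of the last $j$ indices. An invariant section of $\CK^{j(r-1)}$ is the same as an $S_{d-j}\times S_j$-invariant section of $\CK_J$.

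All weights of $\Lambda$ have coordinates $\geq-r$. Equality holds at $b$ exactly when $b$ occurs in each of the $r$ dual exterior powers, and not in $\wedge^\ell$. The top direct image of $\CO(-r)$ from $\BP(V)$ to $C$ is $\det V^\vee$. Hence
$$
\CK_J=\CK'\boxtimes(N^{-1})^{\boxtimes j},
$$
where $\CK'$ is the bundle $\CK^0$ attached to $\CG_{d-j}(\ell_1-j,\dots,\ell_r-j)$. The permutation action of $S_j$ is twisted by $\mathrm{sgn}^r$ from the exterior powers, and by $\mathrm{sgn}^{r-1}$ from the K\"unneth formula. The total twist is $\mathrm{sgn}$.

For $b\in J$, all weights of $\Lambda\otimes H_J$ have $b$-th coordinate $\geq0$. So $E_{ab}K_J=0$, and only $m=0$ occurs. By Corollary \ref{cor:conditions} and Lemma \ref{lem:regular}, quasi-invariance allows simple poles along the diagonals which involve an index in $J$, and no other poles.

The diagonals with exactly one index in $J$ add up to the pull-back of $\mathcal I$. For those with both indices in $J$, the Vandermonde determinant identifies the pull-back of $(\det N^{\langle j\rangle})^{-1}$ to $C^j$ with $(N^{-1})^{\boxtimes j}(\sum_{a<b}\Delta_{ab})\otimes\mathrm{sgn}$. Taking invariants, and applying Lemma \ref{lem:regular} to $\CK'$, completes the proof.
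\end{proof}

\subsection{Two examples}

\begin{example}\label{ex:syzygy}
Take $d\geq2$, $\ell=0$ and $\ell_1=\dots=\ell_r=1$, and choose the $M_i$ so that $N=\CO_C$. Only the row $j=1$ is non-zero, and Proposition \ref{prop:boundary} gives
$$
\Ext^{p+r-1}\big(M_1^{[d]}\otimes\dots\otimes M_r^{[d]},\CO\big)\cong H^p\big(C^{(d-1)}\times C,\CO(\mathcal I)\big).
$$
For $p=d$, the Serre dual of this group is the space of top forms on $C^{(d-1)}\times C$ which vanish along $\mathcal I$. This is the kernel of the Koszul differential
$$
\wedge^{d-1}H^0(\omega_C)\otimes H^0(\omega_C)\to\wedge^{d-2}H^0(\omega_C)\otimes H^0(\omega_C^2).
$$
If $C$ has genus $g$, the dimension is $\binom gd+\dim K_{d-1,1}(C,\omega_C)$, where the last term is Koszul cohomology. For $g=3$ and $d=2$, the dimension is $4$ if $C$ is hyperelliptic and $3$ otherwise. The link between syzygies and tautological bundles is due to Voisin \cite{voisin}, and was used on symmetric powers of curves in \cite{el}.
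\end{example}

\begin{example}\label{ex:differential}
Take $C=\BP^1$, $V=\CO^{\oplus2}$, $d=3$, $\ell=2$, $M=\CO(-1)$ and $M_1=M_2=\CO(1)$. We compute the $E_2$ page of \eqref{eqn:leray} for every $\CG_3(\ell_1,\ell_2)$.

The bundle $V\otimes M$ has no cohomology, and $H^\bullet(M\otimes M_i^\vee)$ is a line in degree one. By \eqref{eqn:product}, the bottom row vanishes unless $\ell_1=\ell_2=1$, and then it consists of $E_2^{2,0}=\BC$.

For $j=1$, we have $\CO(\mathcal I)=\CO(1,2)$ on $\BP^2\times\BP^1$, and $N=\CO(2)$. On $\quot_2$, twisting $\wedge^2M^{[2]}$ by $s^*\CO(1)$ amounts to replacing $M$ by $M(1)$. By Propositions \ref{prop:bottom} and \ref{prop:boundary}, the row $q=1$ is
$$
S^{\ell_1-1}H^\bullet(\CO(-1))\otimes S^{\ell_2-1}H^\bullet(\CO(-1))\otimes\wedge^{4-\ell_1-\ell_2}H^0(V).
$$
It vanishes unless $\ell_1=\ell_2=1$, and then it consists of $E_2^{0,1}=\BC$. The rows with $j\geq2$ vanish, because $\ell>d-j$.

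Now choose an injection $M_1^\vee\oplus M_2^\vee\to V$. Its cokernel has length two, so the induced section of $M_1^{[3]}\oplus M_2^{[3]}$ vanishes nowhere. The Koszul complex of this section, tensored with $\wedge^2M^{[3]}$, is exact. Each $\CG_3(\ell_1,\ell_2)$ occurs in it once as a summand, and all except possibly $\CG_3(1,1)$ have no cohomology. Therefore $\CG_3(1,1)$ has none either, and its differential $E_2^{0,1}\to E_2^{2,0}$ is an isomorphism. In particular, $Rs_*\CG$ need not be the direct sum of its shifted cohomology sheaves.
\end{example}

\section{Morphisms between the blocks}\label{sec:blocks}

\subsection{Reduction to the matrix model}

Let $\quot_{1,\dots,d}$ parameterize a quotient $F$ together with a full flag of subsheaves $0=F_0\subset\dots\subset F_d=F$. It carries the line bundles $\CL_a=H^0(F_a/F_{a-1})$, a forgetful map $\tau$ to $\quot_d$, and a support map $s'$ to $C^d$. By \cite[Subsections 5.5 and 5.6]{mn}, the block $\sA_\bk$ consists of the direct summands of the objects
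$$
R\tau_*\big(\CL_1^{k_1}\otimes\dots\otimes\CL_d^{k_d}\otimes Ls'^*\gamma\big),\qquad\gamma\in D^b(C^d).
$$
Let $\CP_\bk$ be the object with $\gamma=\CO$. An ample line bundle on $C^{(d)}$ pulls back to an ample line bundle on $C^d$, whose powers generate $D^b(C^d)$ under shifts, cones and summands. The projection formula therefore gives
$$
\Hom(\sA_\bk,\sA_{\bk'})=0\quad\Longleftrightarrow\quad Rs_*R\mathcal Hom(\CP_\bk,\CP_{\bk'})=0.
$$
In each chart, the complex on the right is pulled back from its analogue on $\BA^{(d)}$. The support of that analogue is closed and invariant under scaling. If non-empty, it contains the origin, which lies in the image of a chart. So we need only decide when $R\Hom(\CP_\bk,\CP_{\bk'})$ vanishes on $X^\circ/G$.

\subsection{Weights}

Let $B\subset G$ be the upper triangular subgroup, with Lie algebra $\fb$ and nilradical $\mathfrak n$. We index the irreducible representations $\Lambda^\kappa$ of $G$ by their non-decreasing extremal weights $\kappa$. Write $s_\kappa$ for the character of $\Lambda^\kappa$, and put $\delta=(0,1,\dots,d-1)$.

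The object $\CP_\bk$ extends to an equivariant complex on $X$, namely the direct image of the line bundle of weight $\bk$ on $G\times_B(\fb\times\Mat)$. We grade everything by degree in $A$, and record this degree by a variable $t$. The following estimate is of a kind familiar from window categories \cite{hls,toda}.

\begin{lemma}\label{lem:koszul}
The complex $\CP_\bk$ is an iterated extension of shifts of bundles $\Lambda^\kappa\otimes\CO_X$ with $\bk\preceq\kappa$ and $|\kappa|=|\bk|$. Its graded class is
$$
s_\bk+\sum_\kappa c_\kappa(t)\,s_\kappa,\qquad c_\kappa(t)\in t\,\BZ[t],
$$
where the sum runs over such $\kappa$.
\end{lemma}

\begin{proof}
Inside $G/B\times X$, the variety $G\times_B(\fb\times\Mat)$ is cut out by a regular section of the bundle with fiber $\mathfrak{gl}_d/\fb$. The Koszul complex, twisted by $\bk$, is built from line bundles of weights
$$
\nu=\bk+\sum_{(a,b)\in S}(e_a-e_b),\qquad S\subset\{(a,b):a<b\},
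$$
each of degree $|S|$ in $A$. By Bott's theorem, such a line bundle pushes forward to zero or to a shift of $\Lambda^\kappa\otimes\CO_X$, where $\kappa+\delta$ is the increasing rearrangement of $\nu+\delta$. The empty set $S$ gives $\Lambda^\bk\otimes\CO_X$.

The vector $\nu+\delta-\bk$ is a sum, over all pairs $a<b$, of either $e_a$ or $e_b$. So any $j$ of its coordinates add up to at least $\binom j2=\delta_1+\dots+\delta_j$. Any $j$ coordinates of $\bk$ add up to at least $k_1+\dots+k_j$. Hence $\bk\preceq\kappa$.
\end{proof}

Every weight $\nu$ of a representation $\Lambda^\kappa$ in the lemma satisfies $\bk\preceq\nu$, and has all its coordinates between $k_1$ and $k_d$.

\subsection{The exact order}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Suppose $\Lambda^\kappa$ occurs in $\CP_\bk$ and $\Lambda^{\kappa'}$ occurs in $\CP_{\bk'}$. All weights of $\Hom(\Lambda^\kappa,\Lambda^{\kappa'})$ have coordinates $>-r$. By Corollary \ref{cor:free} and \eqref{eqn:contribute}, the associated bundle on $X^\circ/G$ has no higher cohomology. Its sections extend to $X$, because $X\setminus X^\circ$ has codimension at least $r\geq2$ (see Subsection \ref{sub:springer}). Consequently
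\begin{equation}\label{eqn:extend}
R\Hom_{X^\circ/G}(\CP_\bk,\CP_{\bk'})=R\Hom_X(\CP_\bk,\CP_{\bk'})^G.
\end{equation}
By adjunction, $R\Hom_X(\Lambda^\kappa\otimes\CO_X,\CP_{\bk'})^G$ is the cohomology of a representation of $B$. It is computed by the Chevalley--Eilenberg complex
\begin{equation}\label{eqn:ce}
\Big(\wedge^\bullet\mathfrak n^\vee\otimes(\Lambda^\kappa)^\vee\otimes\BC_{\bk'}\otimes\BC[\fb\times\Mat]\Big)^T.
\end{equation}
All weights of $\mathfrak n^\vee$, $\fb^\vee$ and $\Mat^\vee$ are $\preceq0$. So \eqref{eqn:ce} vanishes unless some weight $\nu$ of $\Lambda^\kappa$ satisfies $\nu\preceq\bk'$. Since $\bk\preceq\nu$, the complex \eqref{eqn:extend} vanishes unless $\bk\preceq\bk'$.

\medskip

Now suppose $\bk\preceq\bk'$, and put $e=|\bk'|-|\bk|\geq0$. Only polynomials of degree $e$ on $\Mat$ contribute to \eqref{eqn:ce}, so its graded pieces are finite-dimensional. We will show that the graded Euler characteristic $\chi_t$ of \eqref{eqn:extend} is non-zero.

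By the Weyl character formula, the constant term in $z$ of
$$
s_\lambda(z^{-1})\,z^{\bk'}\prod_{a<b}\frac{1-z_b/z_a}{1-tz_b/z_a}
$$
is the Kostka--Foulkes polynomial $\mathsf K_{\lambda\bk'}(t)$. For $|\lambda|=|\bk'|$, this polynomial is zero unless $\lambda\preceq\bk'$, in which case it is monic of degree $\langle\lambda-\bk',\delta\rangle$. For both facts see \cite[III.6, (6.5) and Example 4]{macdonald}, where partitions are written in the opposite order.

Let $h$ be the character of $S^e\big((\BC^d)^{\oplus r}\big)$, and define polynomials $b_\lambda(t)$ by
$$
h\cdot\Big(s_\bk+\sum_\kappa c_\kappa(t)\,s_\kappa\Big)=\sum_\lambda b_\lambda(t)\,s_\lambda.
$$
Then Lemma \ref{lem:koszul} and \eqref{eqn:ce} give
\begin{equation}\label{eqn:euler}
(1-t)^d\,\chi_t=\sum_\lambda b_\lambda(t^{-1})\,\mathsf K_{\lambda\bk'}(t).
\end{equation}

Put $\lambda^0=(k_1,\dots,k_{d-1},k_d+e)$, so that $\lambda^0\preceq\bk'$. The weights of $h$ have non-negative coordinates. Hence every $\lambda$ in \eqref{eqn:euler} satisfies $\lambda^0\preceq\lambda$ and $|\lambda|=|\lambda^0|$. It follows that $\langle\lambda,\delta\rangle<\langle\lambda^0,\delta\rangle$ for $\lambda\neq\lambda^0$. The coefficient of $t^{\langle\lambda^0-\bk',\delta\rangle}$ in \eqref{eqn:euler} is therefore $b_{\lambda^0}(0)$. This is the multiplicity of $s_{\lambda^0}$ in $h\,s_\bk$, which is positive by Pieri's rule. Thus $\chi_t\neq0$.
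\end{proof}

\section{Appendix}

\subsection{Perverse sheaves}

The proof of Proposition \ref{prop:depth} uses two standard results.

\begin{itemize}
\item[(P1)] Let $\pi:Y\to Z$ be proper, with $Y$ smooth of pure dimension $e$ and $\dim Y\times_ZY\leq e$. Then $R\pi_*\BC[e]$ is a self-dual semisimple perverse sheaf. This is the decomposition theorem for semismall maps; see \cite{bbd} and \cite[Section 4.2]{dcm}.

\item[(P2)] On a smooth variety, the de Rham functor is a $t$-exact equivalence from regular holonomic complexes of algebraic $\mathcal D$-modules to constructible complexes with the perverse $t$-structure. It commutes with restriction and direct image along open embeddings \cite[Chapter 7]{htt}. Consequently, for a closed embedding $\imath$ of a subvariety $Z$, it takes $R\Gamma_Z$ to $\imath_*\imath^!$.
\end{itemize}

\begin{lemma}\label{lem:split}
Let $\mathcal N$ be a vector bundle on a variety $Z$, pulled back from a smooth variety, and let $A$ be any endomorphism of $\mathcal N$. Let $\phi:\widetilde Z\to Z$ be the variety of $A$-stable full flags in the fibers of $\mathcal N$. Then $\BC_Z$ is a direct summand of $R\phi_*\BC$.
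\end{lemma}

\begin{proof}
By proper base change, we may assume that $Z$ is the total space of the endomorphism bundle over the smooth variety, and that $A$ is the universal endomorphism. Then $\phi$ is a proper, surjective, generically finite map of smooth varieties. The composition $\BC\to R\phi_*\BC\to\BC$ of the unit and the trace is multiplication by the degree.
\end{proof}

\subsection{Springer maps}\label{sub:springer}

For $0\leq n\leq d$, let $\widetilde Y_n$ parameterize a pair $(A,u)\in X$ together with an $A$-stable full flag $F_\bullet$ in $\BC^d$ such that $\operatorname{im}u\subset F_n$. This is a vector bundle over the flag variety, of total dimension $d^2+rn$. The projection $\pi_n:\widetilde Y_n\to X$ is proper. The image of $\pi_{d-1}$ is $X\setminus X^\circ$, which therefore has codimension at least $r$. We set
$$
P_n=R\pi_{n*}\BC[d^2+rn].
$$

\begin{lemma}\label{lem:semismall}
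The complex $P_n$ is a self-dual semisimple perverse sheaf. If $\imath:Z\to X$ is the inclusion of a fiber of $\chi$, then $\imath^!P_n[d]$ is perverse.
\end{lemma}

\begin{proof}
Consider two flags $F_\bullet,F'_\bullet$, with Borel subalgebras $\fb,\fb'$. The $G$-orbit of this pair has dimension $d^2-\dim(\fb\cap\fb')$. The fiber of $\widetilde Y_n\times_X\widetilde Y_n$ over the pair is
$$
(\fb\cap\fb')\times\Hom(\BC^r,F_n\cap F'_n).
$$
There are finitely many orbits, so $\dim\widetilde Y_n\times_X\widetilde Y_n\leq d^2+rn$. The first assertion follows from (P1).

The algebra $\fb\cap\fb'$ contains a Cartan subalgebra. Fixing the characteristic polynomial thus cuts out of it finitely many parallel affine subspaces of codimension $d$. The same holds for $\fb$. Hence the reduced preimage $\pi_n^{-1}(Z)$ is a disjoint union of affine bundles over the flag variety, and is smooth of pure dimension $d^2+rn-d$. Its fiber square over $Z$ has at most this dimension. By (P1) and proper base change, $\imath^*P_n[-d]$ is perverse. So is its Verdier dual $\imath^!P_n[d]$.
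\end{proof}

Let $\mathcal T$ be the category of constructible complexes on $X$ such that every composition factor of every perverse cohomology sheaf is a summand of some $P_n$. It is closed under shifts, cones, direct summands and Verdier duality. Let $\jmath:X^\circ\to X$ be the inclusion.

\begin{lemma}\label{lem:generate}
The complex $R\jmath_*\BC$ belongs to $\mathcal T$.
\end{lemma}

\begin{proof}
Define $Y_n$ in the same way as $\widetilde Y_n$, but with partial flags $F_n\subset F_{n+1}\subset\dots\subset F_d$. Let $L_n$ be the derived direct image on $X$ of the constant sheaf on $Y_n$. Lemma \ref{lem:split}, applied to the bundle $F_n$ on $Y_n$, shows that $L_n$ is a summand of a shift of $P_n$. Thus $L_n\in\mathcal T$.

Let $X_n\subset X$ be the locally closed set where the subspace $F^u=\BC[A]\cdot\operatorname{im}u$ has dimension $n$. Let $N_n$ be the extension by zero of $L_n|_{X_n}$. We show by induction on $n$ that $N_n\in\mathcal T$.

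Every point of $Y_n$ satisfies $F^u\subset F_n$, so $L_n$ vanishes on $X_{n'}$ for $n'>n$. For $n'<n$, the forgetful map
$$
Y_{n'}|_{X_{n'}}\to Y_n|_{X_{n'}}
$$
is the variety of $A$-stable full flags in $F_n/F^u$. This bundle is pulled back from a partial flag variety. By Lemma \ref{lem:split}, $L_n|_{X_{n'}}$ is a summand of $L_{n'}|_{X_{n'}}$. Therefore the cone of $N_n\to L_n$ is an iterated extension of summands of the $N_{n'}$ with $n'<n$. This completes the induction.

Finally, $Y_d=X$ and $X_d=X^\circ$, so $N_d=\jmath_!\BC$. The lemma follows by duality.
\end{proof}

\subsection{Depth}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Let $\imath:Z\to X$ be the fiber of $\chi$ over the point defined by $\mathfrak m$. For a perverse sheaf $P$, the property that $\imath^!P[d]$ is perverse passes to direct summands and to extensions. By Lemmas \ref{lem:semismall} and \ref{lem:generate}, it holds for the $q$-th perverse cohomology sheaf of $R\jmath_*\BC[\dim X]$.

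Under (P2), this perverse sheaf corresponds to the regular holonomic $\mathcal D$-module $R^q\jmath_*\CO$. Hence the local cohomology sheaves $\mathcal H^p_Z(R^q\jmath_*\CO)$ vanish for $p\neq d$. Since $X$ is affine and $Z$ is cut out by $\mathfrak m$, their spaces of global sections are the groups $H^p_{\mathfrak m}\big(H^q(X^\circ,\CO)\big)$.
\end{proof}

\end{document}
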